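\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\nc}{NC}
\DeclareMathOperator{\cat}{Cat}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}

\title[Approximate counting for meandric systems]{Matrix models and polynomial-time approximate counting \\ for meandric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the meander and semi-meander polynomials can be approximated to arbitrary relative precision in randomized polynomial time, at every loop weight $q\geq 2$ and at every $q=2\cos(\pi/p)$ with $p\geq3$. The corresponding random meandric systems can be sampled in polynomial time. The algorithms rest on a random matrix model which is exact in every dimension, and whose relative variance is bounded once the dimension is linear in the number of points. We then count approximately, and sample almost uniformly, the meandric systems on $2n$ points with exactly $k$ loops. This takes polynomial time whenever $k$ is at least the mean number of loops at weight $2$, in particular for all $k\geq 3n/4$. No restriction is placed on the depth of either side.
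\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A meandric system of order $n$ is a family of disjoint simple closed curves crossing a line at $2n$ points. The central problem of the subject is to determine the number $M_n^{(k)}$ of systems with $k$ loops, or equivalently the \emph{meander polynomial} $m_n(q)=\sum_k M_n^{(k)}q^k$ \cite{LZ,DGG1}. Apart from the trivial value $m_n(1)=\cat_n^2$, no formula is known at any $q>0$. There are precise predictions for the critical exponents \cite{DGG3}. For $k=1$, the rigorous results include bounds on the growth rate \cite{AP,CDDV} and a ratio limit theorem \cite{Arg}.

Exact answers have been found for special classes. I.~P.~Goulden, A.~Nica and D.~Puder \cite{GNP} counted the meanders having one shallow side, and M.~Fukuda and I.~Nechita \cite{FN2} obtained the generating series of such systems for any number of loops. The same two authors \cite{FN1} determined $M_n^{(n-r)}$ for fixed $r$ in terms of irreducible systems of order at most $2r$, so that the cost of their method grows exponentially with $r$.

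For general systems, one relies on algorithms. The transfer matrix method of I.~Jensen \cite{Jen,DGJ} is exact, but it takes exponential time. The Monte Carlo method of O.~Golinelli \cite{Gol} reaches larger orders without a proven polynomial bound on its cost, and C.~Heitsch and P.~Tetali \cite{HT} left open the mixing times of their Markov chains on meanders. To our knowledge, no polynomial-time algorithm was known for approximating $m_n(q)$, or for sampling from the associated distribution, at any $q>0$ other than $q=1$.

We solve both problems for every loop weight in the set
\[
\J=\{2\cos(\pi/p): p=3,4,5,\ldots\}\cup[2,\infty).
\]
For fixed $q\in\J$, a relative error $\varepsilon$ on $m_n(q)$ costs $O(n^6\varepsilon^{-2})$ arithmetic operations (Theorem \ref{thm:weighted}). We then pass from the polynomial to its coefficients. We approximate $M_n^{(k)}$, and sample systems with exactly $k$ loops, in polynomial time for all $k$ at or above the mean number of loops at $q=2$ (Theorem \ref{thm:fixed}). This covers $n-r$ loops for every $r\leq n/4$. The method does not reach connected meanders ($k=1$); the obstruction is explained in Remark \ref{rem:limit}.

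Our starting point is the use of random matrices in \cite{DGG1,FS} and \cite[Section 7]{FN2}, where $m_n(q)$ is obtained, for integer $q$, as the dimension tends to infinity. The model introduced here needs no limit. For $q\in\J$, the number $m_n(q)$ is the squared norm of a vector in a space of dimension $4^n$, and this vector is a sum over a \emph{single} arch configuration. We compress it with a random matrix product, using a projection due to B.~Rakhshan and G.~Rabusseau \cite{RR}. The key observation is that the compressed vector can be computed exactly by the Catalan recursion. In this way the loops, which couple the two sides of the system, never have to be followed. To extract coefficients, we prove that each admissible $k$ has at least inverse-polynomial probability at a suitable loop weight. We do this without assuming that the model has no phase transition.

Section \ref{sec:comb} fixes the notation and recalls how loop weights become scalar products. The matrix model is constructed in Section \ref{sec:model} and applied to weighted systems in Section \ref{sec:weighted}. Section \ref{sec:transfer} collects estimates obtained from the transfer operator, which are used in Section \ref{sec:fixed} for systems with a prescribed number of loops.

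\section{Pairings, loops and heights}\label{sec:comb}

\subsection{Basics}

Let $\nc_2(2n)$ be the set of non-crossing pairings of $[2n]=\{1,\ldots,2n\}$. It has $\cat_n=\frac1{n+1}\binom{2n}{n}$ elements. A meandric system of order $n$ is a pair $(\pi,\sigma)\in\nc_2(2n)^2$. We draw the arches of $\pi$ as half-circles above the line and those of $\sigma$ below it, and we write $\#(\pi,\sigma)$ for the number of loops. Thus
\[
m_n(q)=\sum_{\pi,\sigma\in\nc_2(2n)}q^{\#(\pi,\sigma)},\qquad m_0(q)=1.
\]
The \emph{weight} of a set of systems is the sum of $q^{\#}$ over that set. Dividing weights by $m_n(q)$ gives a probability measure $\PP_{n,q}$. Fixing $\sigma$ to be the rainbow pairing $i\leftrightarrow 2n+1-i$ in the sum above defines the \emph{semi-meander polynomial} $\bar m_n(q)$.

More generally, let $z=(z_{ij})_{i<j}$ be non-negative rational \emph{arch weights}, and set
\[
z(\pi)=\prod_{\{i<j\}\in\pi}z_{ij},\qquad m_n(q,z)=\sum_{\pi,\sigma\in\nc_2(2n)}z(\pi)z(\sigma)\,q^{\#(\pi,\sigma)}.
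\]
As an input to an algorithm, $q\in\J$ is given either as a rational number $q\geq2$ or by the integer $p$.

\begin{definition}
An \emph{approximation scheme} (FPRAS) for a quantity $W$ is a randomized algorithm which, given $\varepsilon\in(0,1)$, returns $\widehat W$ satisfying $|\widehat W-W|\leq\varepsilon W$ with probability at least $3/4$. Its running time must be polynomial in $n$, in $1/\varepsilon$, and in the bit length of the other data.

A \emph{sampler} for a probability measure returns a random element whose law is within $\delta$ of that measure in total variation. Its running time must be polynomial in $n$, in $\log(1/\delta)$, and in the bit length of the other data.
\end{definition}

Taking the median of $O(\log(1/\delta))$ runs of an approximation scheme lowers its failure probability to $\delta$.

\subsection{Loop weights as scalar products}

We use the classical height representation of the Temperley--Lieb algebra \cite{BKW,Jon,Pas}; see \cite{DGG2} for the connection between this algebra and meanders. For $q\in\J$, define a set of heights $\Gamma$ and positive numbers $(d_h)_{h\in\Gamma}$ by
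\begin{align*}
\Gamma&=\{1,\ldots,p-1\}, & d_h&=\sin(\pi h/p) &&\text{if } q=2\cos(\pi/p),\\
\Gamma&=\mathbb Z, & d_h&=\lambda^h &&\text{if } q=\lambda+\lambda^{-1},\ \lambda\geq1.
\end{align*}
In both cases,
\begin{equation}\label{eq:PF}
\sum_{h'\in\Gamma,\ |h'-h|=1}d_{h'}=q\,d_h\qquad(h\in\Gamma).
\end{equation}
The heights of a word $w\in\{\pm1\}^{2n}$ are $h_i=1+w_1+\cdots+w_i$, for $0\leq i\leq 2n$. The word is \emph{compatible} with $\pi\in\nc_2(2n)$ if all its heights lie in $\Gamma$ and $w_i=-w_j$ for every arch $\{i,j\}$ of $\pi$. Define a vector $v_\pi\in(\RR^2)^{\otimes 2n}$ by
\[
v_\pi(w)=\prod_{\{i<j\}\in\pi}\bigl(d_{h_i}/d_{h_{i-1}}\bigr)^{1/2}
\]
if $w$ is compatible with $\pi$, and $v_\pi(w)=0$ otherwise.

\begin{proposition}\label{prop:gram}
For $q\in\J$ we have $\langle v_\pi,v_\sigma\rangle=q^{\#(\pi,\sigma)}$. Consequently,
\begin{equation}\label{eq:F}
m_n(q,z)=\|F\|^2,\qquad\text{where}\quad F=\sum_{\pi\in\nc_2(2n)}z(\pi)v_\pi.
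\end{equation}
\end{proposition}

\begin{proof}
Words compatible with both pairings correspond to labelings, by elements of $\Gamma$, of the regions into which the loops cut the plane. The unbounded region has label $1$, adjacent regions have labels differing by one, and $h_i$ is the label of the segment between $i$ and $i+1$.

Consider a loop with outer label $x$ and inner label $y$. An arch of this loop contributes $(d_y/d_x)^{1/2}$ to $v_\pi(w)v_\sigma(w)$ if the interior of the loop lies on the side of the arch facing the line. Otherwise it contributes the inverse. When the loop is traversed counterclockwise, the arches of the first kind are half-turns to the left and the others are half-turns to the right. The total is one full turn, so the first kind outnumbers the second by two, and the loop contributes $d_y/d_x$. Summing over the labels, innermost regions first, gives a factor $q$ for each loop by \eqref{eq:PF}.
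\end{proof}

\section{A random matrix model in finite dimension}\label{sec:model}

Fix $D\geq1$. For $i\in[2n]$ and $s=\pm1$, let $G_{i,s}$ be independent $D\times D$ matrices whose entries are independent and uniform on $\{\pm D^{-1/2}\}$. Let $e_1$ be the first basis vector of $\RR^D$. The next lemma is a variant, with random signs, of \cite[Theorem 1]{RR}; see also \cite{AKK}. We include its short proof.

\begin{lemma}\label{lem:sketch}
For any $f\in(\RR^2)^{\otimes2n}$, the random vector $\psi=\sum_w f(w)\,G_{1,w_1}\cdots G_{2n,w_{2n}}e_1$ satisfies
\[
\E\|\psi\|^2=\|f\|^2,\qquad \E\|\psi\|^4\leq(1+2/D)^{2n}\|f\|^4.
\]
\end{lemma}

\begin{proof}
Let $S_i:\RR^2\otimes\RR^D\to\RR^D$ be the matrix formed by the two blocks $G_{i,1}$ and $G_{i,-1}$. Define $\psi_i\in(\RR^2)^{\otimes i}\otimes\RR^D$ by $\psi_{2n}=f\otimes e_1$ and $\psi_{i-1}=(I\otimes S_i)\psi_i$. Then $\psi_0=\psi$, and $\psi_i$ is independent of $S_i$.

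Condition on $\psi_i$, and let $\varrho$ be the partial trace of $\psi_i\psi_i^T$ over the first $i-1$ factors. It is positive semidefinite, with trace $\|\psi_i\|^2$. We have
\[
\|\psi_{i-1}\|^2=\frac1D\sum_{l=1}^D\xi_l^T\varrho\,\xi_l,
\]
where the rows $\xi_l$ of $\sqrt D\,S_i$ are independent vectors of random signs. Each term $\xi_l^T\varrho\,\xi_l$ has mean $\trace\varrho$ and variance $2\sum_{x\neq y}\varrho_{xy}^2\leq2(\trace\varrho)^2$. Hence $\|\psi_{i-1}\|^2$ has conditional mean $\|\psi_i\|^2$ and conditional second moment at most $(1+2/D)\|\psi_i\|^4$. Iterating proves the claim.
\end{proof}

We now define $D\times D$ matrices $Y_{i,j}^h$, for $h\in\Gamma$ and $0\leq i\leq j\leq2n$ with $j-i$ even. We set $Y_{i,i}^h=I$ and, for $i<j$,
\begin{equation}\label{eq:rec}
Y_{i,j}^h=\sum_{\substack{i<l\leq j\\ l-i\text{ even}}}\ \sum_{\substack{s=\pm1\\ h+s\in\Gamma}}
z_{i+1,l}\Bigl(\frac{d_{h+s}}{d_h}\Bigr)^{1/2}\,G_{i+1,s}\,Y_{i+1,l-1}^{h+s}\,G_{l,-s}\,Y_{l,j}^h.
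\end{equation}

\begin{theorem}\label{thm:model}
Let $q\in\J$ and $Z=\|Y_{0,2n}^1e_1\|^2$. For all $n,D\geq1$,
\[
\E Z=m_n(q,z),\qquad \E Z^2\leq(1+2/D)^{2n}\,m_n(q,z)^2.
\]
In particular, $\operatorname{Var}Z\leq2\,m_n(q,z)^2$ when $D=4n$.
\end{theorem}

\begin{proof}
In a non-crossing pairing of $\{i+1,\ldots,j\}$, the point $i+1$ is paired with some point $l$. The other arches form arbitrary non-crossing pairings of $\{i+2,\ldots,l-1\}$ and of $\{l+1,\ldots,j\}$. A compatible word starting at height $h$ has $w_{i+1}=-w_l=s$, and its two remaining parts start at heights $h+s$ and $h$. Induction on $j-i$ therefore gives
\begin{equation}\label{eq:expand}
Y_{0,2n}^1=\sum_wF(w)\,G_{1,w_1}\cdots G_{2n,w_{2n}},
\end{equation}
whatever the values of the matrices $G_{i,s}$. We conclude by Lemma \ref{lem:sketch} and \eqref{eq:F}.
\end{proof}

\section{Meandric systems with a loop weight}\label{sec:weighted}

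This section turns the matrix model into algorithms and proves the first main result.

\begin{theorem}\label{thm:weighted}
Let $q\in\J$, and let $z$ be arch weights with $m_n(q,z)>0$.
\begin{enumerate}
\item There is an approximation scheme for $m_n(q,z)$. For fixed $q$, it uses $O(n^6\varepsilon^{-2})$ arithmetic operations.
\item There is a sampler for the measure $z(\pi)z(\sigma)q^{\#(\pi,\sigma)}/m_n(q,z)$.
\end{enumerate}
In particular, $m_n(q)$ has an approximation scheme and $\PP_{n,q}$ has a sampler.
\end{theorem}

\begin{proof}
We first work with exact real arithmetic, and take $D=4n$.

(1) By Theorem \ref{thm:model} and Chebyshev's inequality, it suffices to average $\lceil8\varepsilon^{-2}\rceil$ independent copies of $Z$. The recursion \eqref{eq:rec} involves $O(n^2)$ intervals and $O(n)$ heights. Each matrix requires $O(n)$ products, each of cost $O(n^3)$. One copy of $Z$ thus costs $O(n^7)$ operations. If $q\geq2$ the matrices do not depend on $h$, and if $p$ is fixed there are $O(1)$ heights. In both cases the cost is $O(n^6)$.

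(2) The plan is to draw a word $w$ with probability $F(w)^2/\|F\|^2$. Given $w$, we draw $\pi$ and $\sigma$ independently, each with the law $z(\pi)v_\pi(w)/F(w)$. By Proposition \ref{prop:gram}, the pair $(\pi,\sigma)$ then has probability
\[
\sum_w\frac{z(\pi)v_\pi(w)\,z(\sigma)v_\sigma(w)}{\|F\|^2}=\frac{z(\pi)z(\sigma)q^{\#(\pi,\sigma)}}{m_n(q,z)}.
\]

To draw $\pi$ given $w$, evaluate \eqref{eq:rec} with the scalars $\mathbf 1_{s=w_i}$ in place of $G_{i,s}$. Choose the partner $l$ of the first point with probability proportional to its term, and continue in the two subintervals.

To draw $w$, we use the reduction of Jerrum, Valiant and Vazirani \cite{JVV}. For a word $u$ of length at most $2n$, let $W(u)$ be the sum of $F(w)^2$ over the words $w$ beginning with $u$. Replacing $G_{i,-u_i}$ by zero for $i\leq|u|$ restricts the sum \eqref{eq:expand} to these words. Lemma \ref{lem:sketch} applies to the restricted vector, so $W(u)$ has an approximation scheme, however small it is. In polynomial time we obtain an estimate $\widehat W(u)$ which is correct up to a factor $e^{\pm1/n}$, except with probability $\delta2^{-2n-3}$. We may think of these estimates as drawn in advance for all $u$, although only those needed are computed. With probability at least $1-\delta/4$, all of them are correct.

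Assume that this is the case. Build $w$ letter by letter, extending $u$ by $s$ with probability proportional to $\widehat W(us)$. The probability $\widehat p(w)$ of the resulting word is known, and it equals $F(w)^2/\|F\|^2$ up to a factor $e^{\pm4}$. The number $F(w)$ is given by the scalar recursion above. Accept $w$ with probability
\[
\frac{F(w)^2}{150\,\widehat W(\emptyset)\,\widehat p(w)}\in\Bigl[\frac{e^{-5}}{150},\,1\Bigr].
\]
An accepted word has exactly the required law. With $O(\log(1/\delta))$ attempts, some word is accepted except with probability $\delta/4$.

It remains to consider precision. Replace the square roots in \eqref{eq:rec} by dyadic rationals which are correct up to a factor $e^{\pm\eta/n}$. They can be computed in time polynomial in $n$, $\log(1/\eta)$ and the length of the input. Each $v_\pi(w)$ changes by a factor at most $e^{\pm\eta}$. All these numbers are non-negative, so $\|F\|^2$ and the target probabilities change by a factor at most $e^{\pm4\eta}$. The arguments above apply to the perturbed vectors, and they involve only rationals of polynomial length, since the factors $D^{-1/2}$ occur in pairs. Take $\eta$ to be a small multiple of $\varepsilon$ or of $\delta$, and make each random choice with polynomially many fair bits.
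\end{proof}

\begin{corollary}\label{cor:semi}
For $q\in\J$, there is an approximation scheme for $\bar m_n(q)$ and a sampler for semi-meandric systems weighted by $q^{\#}$.
\end{corollary}

\begin{proof}
Suppose that $\pi\in\nc_2(2n)$ has $h$ arches joining its left half to its right half. Cut these arches, and attach the loose ends of each half to $h$ new points on the line. The left half, and the mirror image of the right half, become pairings $\pi_1,\pi_2\in\nc_2(n+h)$ with no arch inside the last $h$ points. This construction is a bijection. The rainbow joins corresponding points of the two halves, so the semi-meandric system has $\#(\pi_1,\pi_2)$ loops. Therefore
\[
\bar m_n(q)=\sum_{\substack{0\leq h\leq n\\ n+h\text{ even}}}m_{(n+h)/2}(q,z),\qquad z_{ij}=\mathbf 1_{i\leq n},
\]
and Theorem \ref{thm:weighted} applies to each term. For the sampler, treat $h$ as an additional first letter of the word $w$ in the previous proof, enlarging the constant $150$ accordingly.
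\end{proof}

\begin{remark}
Let $\pi$ be the fattening of a non-crossing partition $\alpha$ of $[n]$. Then $\pi$ has $\|\alpha\|$ arches with an even left endpoint, where $\|\alpha\|$ is $n$ minus the number of blocks of $\alpha$. Giving these arches the weight $A$, we can approximate the coefficient of $X^n$ in the series $M(X,Y,A,B)$ of \cite[Section 7.1]{FN2} whenever $1/Y\in\J$ and $A=B>0$ is rational.
\end{remark}

\section{The transfer operator}\label{sec:transfer}

So far we have cut systems along the line. We now cut them across it. From here on we assume $q\geq2$, and we write $m_n=m_n(q)$ when $q$ is clear. Constants never depend on $n$, $k$ or $q$, and the constant $C$ may change from line to line.

\subsection{Basics}

The operator below is Jensen's transfer matrix \cite{Jen}, equipped with the scalar product of Proposition \ref{prop:gram}. The fact that the numbers $m_n$ are moments of a probability measure is known \cite{CJS,Nic}.

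A \emph{piece} $L$ of length $a$ is the part of a meandric system lying to the left of a vertical cut placed after the point $a$. It has $u_+$ unfinished arches above the line and $u_-$ below. We call $(u_+,u_-)$ its \emph{type} and $u=(u_++u_-)/2$ its \emph{width}. Number the loose ends from top to bottom. The paths of $L$ connect them according to a pairing $\tau(L)\in\nc_2(2u)$. Let $\ell(L)$ be the number of closed loops of $L$.

Let $\HH_{u_+,u_-}$ be a copy of the span of the vectors $v_\tau$, $\tau\in\nc_2(2u)$, and let $\HH$ be the Hilbert direct sum of these spaces. Put
\[
e_L=q^{\ell(L)}v_{\tau(L)}\in\HH_{u_+,u_-},
\]
and let $\Omega$ be the unit vector given by the empty piece. If $L$ and $L'$ have the same type, gluing $L$ to the mirror image of $L'$ gives a system $L*L'$, and
\begin{equation}\label{eq:glue}
\langle e_L,e_{L'}\rangle=q^{\#(L*L')}.
\end{equation}
Pieces of different types give orthogonal vectors.

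Define two operators on $\HH$.
\begin{itemize}
\item $O:\HH_{u_+,u_-}\to\HH_{u_++1,u_-+1}$ inserts a new pair at the positions $u_++1$ and $u_++2$. Its adjoint joins the two ends next to the line, with a factor $q$ if this closes a loop. The adjoint vanishes on the types with $u_+u_-=0$.
\item $U:\HH_{u_+,u_-}\to\HH_{u_++1,u_--1}$ leaves the pairing unchanged. It vanishes if $u_-=0$.
\end{itemize}
Inserting and joining are adjoint on formal combinations of pairings, because both sides of the adjointness relation count the same loops. They therefore preserve null vectors and are well defined on $\HH$. We have
\begin{equation}\label{eq:rel}
O^*O=qI,\qquad\|U\|\leq1,\qquad O^*UO=U.
\end{equation}
The last identity straightens a zigzag.

The operators $O,O^*,U,U^*$ describe the four ways of adding a point to a piece. Hence the bounded self-adjoint operator $T=O+O^*+U+U^*$ satisfies
\[
T^a\Omega=\sum_{L\text{ of length }a}e_L,\qquad m_n=\|T^n\Omega\|^2=\int x^{2n}\,d\nu(x),
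\]
where $\nu$ is the spectral measure of $T$ at $\Omega$. Let $R=R(q)$ be the maximum of $x^2$ on the support of $\nu$. By H\"older's inequality, both $m_n^{1/n}$ and $m_n/m_{n-1}$ increase to $R$. In particular $m_n\leq R^n$. Since $\cat_n^2\leq m_n\leq q^n\cat_n^2$, we have $16\leq R\leq16q$.

\subsection{The growth rate}

\begin{lemma}\label{lem:R}
We have $R\leq4q\,e^{6/q}$.
\end{lemma}

\begin{proof}
By \eqref{eq:rel}, $V=O/\sqrt q$ is an isometry, and the projection $P=VV^*$ satisfies $\|PUP\|\leq1/q$. Expanding $(I\pm V)(I\pm V)^*\geq0$ gives $\pm(V+V^*)\leq I+P$. For a unit vector $\psi$ and $y=\|(I-P)\psi\|$, it follows that
\[
|\langle\psi,T\psi\rangle|\leq\sqrt q\,(2-y^2)+2\Bigl(\frac1q+2y\Bigr)\leq2\sqrt q+\frac4{\sqrt q}+\frac2q\leq2\sqrt q\,\Bigl(1+\frac3q\Bigr).
\]
We conclude using $R\leq\|T\|^2$.
\end{proof}

The next estimate compares a norm with a moment, in the spirit of Haagerup's inequality \cite{Haa}.

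\begin{lemma}\label{lem:lower}
There is a constant $c$ such that $m_n\geq n^{-c}R^n$ for all $n\geq2$.
\end{lemma}

\begin{proof}
Let $n\geq3$ and $\pi\in\nc_2(2n)$. Call an interval \emph{closed} if it is a union of arches of $\pi$, and take a minimal closed interval with at least $n/3$ arches. Either it consists of one arch covering a smaller, possibly empty, closed interval, or it is the union of two smaller closed intervals. In both cases it has at most $2n/3$ arches.

For an interval $J$ with $2a$ points, where $n/3\leq a\leq2n/3$, let $F_J$ be the sum of the vectors $v_\pi$ over the pairings for which $J$ is closed. Then $\|F_J\|^2=m_am_{n-a}$. There are at most $2n^2$ such intervals, every $\pi$ occurs in some $F_J$, and all the vectors have non-negative entries. Therefore
\[
m_n\leq\Bigl(\sum_J\|F_J\|\Bigr)^2\leq4n^4\max_{n/3\leq a\leq2n/3}m_am_{n-a}.
\]
Put $x_n=m_n^{1/n}$. This sequence is non-decreasing, so $x_n\leq(4n^4)^{1/n}x_b$ whenever $b\geq2n/3$. Start from $b_0=b\geq2$ and set $b_{j+1}=\lfloor3b_j/2\rfloor\geq4b_j/3$. Then
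\[
\log R-\log x_b\leq\sum_{j\geq1}\frac{\log(4b_j^4)}{b_j}\leq c\,\frac{\log b}b.\qedhere
\]
\end{proof}

\begin{corollary}
For rational $q\geq2$, the growth rate $R(q)$ can be approximated with relative error $\varepsilon$ in randomized time polynomial in $1/\varepsilon$.
\end{corollary}

\begin{proof}
Take $n=\lceil C\varepsilon^{-1}\log(2/\varepsilon)\rceil$, estimate $m_n$ up to a factor $2$ by Theorem \ref{thm:weighted}, and return the $n$-th root. Lemma \ref{lem:lower} bounds the error.
\end{proof}

\subsection{Two lemmas on typical systems}

For a piece $L$ of width $u$, let
\[
g(L)=\#(L*L)=2\ell(L)+u.
\]
Adding a point to a piece changes $g$ by at most one. Every system of order $b$ can be written uniquely as $L*L'$ with two pieces of length $b$, which we call its \emph{halves}. Its \emph{defect} is $\Delta=u-\#(\tau(L),\tau(L'))\geq0$, so that
\begin{equation}\label{eq:defect}
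\#(L*L')=\frac{g(L)+g(L')}2-\Delta.
\end{equation}
Set
\[
H=\sqrt{\frac{n\log n}q}+\log n.
\]

\begin{lemma}\label{lem:defect}
For every $A>0$ there is a constant $C_A$ with the following property. For $n\geq2$ and $0\leq b\leq n$, the systems of order $b$ with $\Delta>C_AH$ have weight at most $n^{-A}R^b$.
\end{lemma}

\begin{proof}
We first bound the width, using the argument of Carne \cite{Car}. Let $Q_j$ be the Chebyshev polynomials, defined by $Q_j(\cos t)=\cos jt$, and let $X$ be a sum of $b$ independent random signs. Then $x^b=\E\,Q_{|X|}(x)$. The vector $Q_j(T/\sqrt R)\Omega$ has norm at most $1$, and it involves only widths at most $j$. If $\Pi$ is the projection onto the widths exceeding $u_0$, we obtain
\[
\|\Pi T^b\Omega\|\leq R^{b/2}\,\PP(|X|>u_0)\leq2R^{b/2}e^{-u_0^2/(2n)}.
\]
The square of the left side is the weight of the systems whose halves have width exceeding $u_0$. It is at most $\frac12n^{-A}R^b$ for $u_0=\sqrt{(A+3)\,n\log n}$.

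Now fix a type of width $u\leq u_0$. Let $N(\tau)$ be the sum of $q^{g(L)/2}$ over the pieces of length $b$ with this type and with $\tau(L)=\tau$. By \eqref{eq:defect}, the sum of $q^{\#}2^\Delta$ over the systems whose halves have this type equals
\[
\sum_{\tau,\tau'}N(\tau)K(\tau,\tau')N(\tau'),\qquad K(\tau,\tau')=(2/q)^{u-\#(\tau,\tau')}.
\]
The leftmost point of a loop of $(\tau,\tau')$ is a left endpoint in both pairings, and its rightmost point is a right endpoint in both. So the sets of left endpoints of $\tau$ and $\tau'$ differ in at most $2(u-\#(\tau,\tau'))$ places. A non-crossing pairing is determined by its set of left endpoints, and $2/q\leq1$. Hence the row sums of the symmetric matrix $K$, and therefore its norm, are at most $(1+\sqrt{2/q})^{2u}$.

The sum of $N(\tau)^2$ over all types and pairings is the weight of the systems with $\tau(L)=\tau(L')$, which is at most $R^b$. Altogether, the sum of $q^{\#}2^\Delta$ over the systems whose halves have width at most $u_0$ is bounded by
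\[
R^b\exp\bigl(2u_0\sqrt{2/q}\bigr).
\]
Markov's inequality finishes the proof.
\end{proof}

A \emph{circle} is a pair of consecutive points joined both above and below the line. The following is a simple instance of a pattern theorem in the sense of Kesten \cite{Kes}.

\begin{lemma}\label{lem:circles}
Let $n\geq64$ and $j=\lfloor n/64\rfloor$. The systems of order $n$ with fewer than $j$ circles have weight at most $2^{-j}R^n$.
\end{lemma}

\begin{proof}
Let $W$ be this weight. In such a system, choose $j$ of the $2n$ points and insert a circle just after each of them. There are $\binom{2n}j\geq128^j$ choices. The result has order $n+j$ and fewer than $2j$ circles, so it arises in at most $4^j$ ways. Hence $128^jq^jW\leq4^jR^{n+j}\leq(64q)^jR^n$.
\end{proof}

\section{Meandric systems with a prescribed number of loops}\label{sec:fixed}

Let $\mu_n$ be the mean number of loops under $\PP_{n,2}$. Every $k$ with $\mu_n\leq k<n$ is the mean number of loops at some weight $q\geq2$. This alone does not make $k$ a likely value: at a first-order phase transition, the number of loops could concentrate on two distant values. We overcome this by cutting up systems from both sides of $k$, reflecting the pieces, and placing the results next to each other.

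\begin{proposition}\label{prop:hit}
There are constants $C$ and $n_0$ with the following property. For every $n\geq n_0$ and every integer $k$ with $\mu_n\leq k\leq n$, some $q\in[2,n]$ satisfies
\[
\PP_{n,q}(\#=k)\geq n^{-C}.
\]
\end{proposition}

\begin{proof}
Throughout, $n$ is large. The mean number of loops is continuous in $q$ and tends to $n$ as $q\to\infty$. If $k<n$, we can therefore fix $q\geq2$ for which the mean equals $k$. The case $k=n$ is included in Step 5.

\smallskip
\emph{Step 1: two good halves.} For integers $0\leq a,j\leq n$, let $\psi_{a,j}$ be the sum of the vectors $e_L$ over the pieces of length $a$ with $g(L)=j$. Call these pieces \emph{heavy} if
\[
\|\psi_{a,j}\|\geq n^{-c-4}R^{a/2},
\]
where $c$ is the constant of Lemma \ref{lem:lower}. The systems of order $n$ beginning with a piece of length $a$ with $g=j$ have weight
\[
\langle\psi_{a,j},T^{2n-a}\Omega\rangle\leq\|\psi_{a,j}\|\,R^{n-a/2}.
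\]
If these pieces are not heavy, the corresponding probability is at most $n^{-4}$. We use a union bound, left-right symmetry, and Lemma \ref{lem:defect} with $A=c+2$. They show that, with probability $1-O(n^{-2})$, all initial pieces of both halves are heavy and $\Delta\leq CH$.

The number of loops is an integer in $[1,n]$ with mean $k$. Hence each of the events $\#\geq k$ and $\#\leq k$ has probability at least $1/n$, and each contains a system with the two properties above. By \eqref{eq:defect}, we obtain pieces $L^+$ and $L^-$ of length $n$, all of whose initial pieces are heavy, such that
\[
g(L^+)\geq k,\qquad g(L^-)\leq k+CH.
\]

\smallskip
\emph{Step 2: interpolation.} Let $g^\pm(a)$ be the value of $g$ on the initial piece of $L^\pm$ of length $a$. The function $a\mapsto g^+(a)+g^-(n-a)$ is at most $k+CH$ at $a=0$ and at least $k$ at $a=n$. Its steps have size at most $2$. We can thus fix $a$ with
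\[
|g^+(a)+g^-(n-a)-k|\leq CH.
\]
Consider the systems of order $a$ both of whose halves have $g=g^+(a)$. By \eqref{eq:glue}, their weight is $\|\psi_{a,g^+(a)}\|^2\geq n^{-2c-8}R^a$. Each has $g^+(a)-\Delta$ loops. By Lemma \ref{lem:defect} with $A=2c+9$, those with $\Delta\leq CH$ carry at least half of this weight. The same holds at order $n-a$, with $g^-(n-a)$.

Placing a system of each kind side by side is an injective operation which multiplies the weights. Since $m_n\leq R^n$, we find that
\begin{equation}\label{eq:near}
\PP_{n,q}\bigl(|\#-k|\leq CH\bigr)\geq\tfrac14n^{-4c-16}\geq n^{-c_1},\qquad c_1=4c+17.
\end{equation}

\smallskip
\emph{Step 3: local switches.} Call a triple $(x,x+1,x+2)$ \emph{active} if $\pi$ contains $\{x+1,x+2\}$ and $\sigma$ contains either $\{x+1,x+2\}$ or $\{x,x+1\}$. In the first case the triple carries a circle, and in the second a zigzag. Exchanging the labels $x$ and $x+2$ in $\sigma$ \emph{switches} between the two cases. It keeps $\sigma$ non-crossing, and the zigzag version has exactly one loop fewer.

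Restrict $x$ to one residue class modulo $3$, so that the triples are disjoint. The switches then commute and preserve the set of active triples. They divide the systems into orbits. On an orbit with $S$ active triples, the conditional law of the number of loops is that of $k_0-B$. Here $k_0$ is an integer depending on the orbit, and $B$ is binomial with parameters $S$ and $\theta=1/(q+1)$.

Every circle, apart from a possible one at $\{1,2\}$, lies in an active triple. By Lemmas \ref{lem:lower} and \ref{lem:circles}, outside an event of probability at most $n^c2^{-\lfloor n/64\rfloor}$, one of the three residue classes has $S\geq n/200$. This holds at every loop weight $q\geq2$.

\smallskip
\emph{Step 4: moderate loop weights.} Put $v=n/q$, and suppose that $v\geq C_1\log n$, where the constant $C_1\geq1$ is chosen below. Then $q\leq n$ and $H\leq2\sqrt{v\log n}$. By \eqref{eq:near} and Step 3, there is a residue class for which the event
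\[
|\#-k|\leq CH\quad\text{and}\quad S\geq n/200
\]
has probability at least $n^{-c_1}/4$.

On an orbit with $S\geq n/200$, the mean $\beta=S\theta$ of $B$ lies in $[v/300,v]$. Bernstein's inequality gives $|B-\beta|\leq C\sqrt{v\log n}$, except with probability $n^{-c_1}/8$. Consequently, the orbits satisfying
\begin{equation}\label{eq:orbit}
S\geq n/200\quad\text{and}\quad|k_0-k-\beta|\leq C_2\sqrt{v\log n}
\end{equation}
have total probability at least $n^{-c_1}/8$. The constant $C_2$ does not depend on $C_1$, since we have used only $v\geq\log n$.

Choose $C_1\geq(600\,C_2)^2$. On an orbit satisfying \eqref{eq:orbit}, the integer $b=k_0-k$ then lies in $[\beta/2,3\beta/2]\subset[0,S]$. We use the standard bound $\PP(B=b)\geq(S+1)^{-1}e^{-SI}$, where $I$ is the relative entropy of the Bernoulli law of parameter $b/S$ with respect to that of parameter $\theta$. Since $I\leq(b/S-\theta)^2/(\theta(1-\theta))$, we get
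\[
\PP(B=b)\geq\frac1{S+1}\exp\Bigl(-\frac{(b-\beta)^2}{\beta(1-\theta)}\Bigr)\geq n^{-C}.
\]
This proves the proposition in the present case.

\smallskip
\emph{Step 5: large loop weights.} Suppose finally that $k=n$ or $v<C_1\log n$, and put $r=n-k$. We claim that $r\leq C\log n$. If $k<n$, then $q\geq4$, and Jensen's inequality and Lemma \ref{lem:R} give
\[
2^r\leq\E\,2^{n-\#}=\frac{2^n\,m_n(q/2)}{m_n(q)}\leq\frac{2^n(2q)^ne^{12v}}{q^n\cat_n}\leq n^C,
\]
which proves the claim.

We now change the loop weight to $q'=n/\max(r,1)\in[2,n]$. By Lemma \ref{lem:R},
\[
\PP_{n,q'}(\pi=\sigma)\geq4^{-n}\cat_n\,e^{-6\max(r,1)}\geq n^{-C}.
\]
This settles the case $r=0$. For $r\geq1$, Step 3 provides a residue class for which the systems with $\pi=\sigma$ and $S\geq n/200$ have probability at least $n^{-C}$. In such a system every active triple carries a circle, so different systems lie in different orbits. Switching any $r$ of the active triples gives a system with $k$ loops. The probability of having $k$ loops is therefore at least
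\[
n^{-C}\min_{S\geq n/200}\binom Sr(q')^{-r}\geq n^{-C}\,200^{-r}.
\]
Since $r\leq C\log n$, this is at least an inverse power of $n$.
\end{proof}

The next lemma gives an explicit bound on the threshold. We have not tried to optimize it.

\begin{lemma}\label{lem:mean}
For all large $n$, we have $\mu_n\leq3n/4$.
\end{lemma}

\begin{proof}
Take $q=2$ and regard pairings as involutions. Put $t=m_{n-1}/m_n$, and let $y$ be the probability that $\pi(1)=\sigma(1)$. The measure is invariant under cyclic rotation of the points, so the mean number of loops with two points is $ny$. All other loops have at least four points. Hence $\mu_n\leq n(1+y)/2$.

The event $\pi(1)=\sigma(1)\neq2n$ has probability $y-2t$. On this event, replace the arches $\{1,x\}$ and $\{x',2n\}$ of $\pi$ by $\{1,2n\}$ and $\{x,x'\}$. The pairing stays non-crossing and two loops merge, so the weight is halved. The map is injective, because $x=\sigma(1)$. Thus the event $\pi(1)=2n\neq\sigma(1)$ has probability at least $(y-2t)/2$.

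By symmetry, the same bound holds with $2$ in place of $2n$, and with $\pi$ and $\sigma$ exchanged. These four events are disjoint from $\{\pi(1)=\sigma(1)\}$. They overlap only when $(\pi(1),\sigma(1))$ is $(2n,2)$ or $(2,2n)$. Each of these two cases has probability $t$, as one sees by straightening the zigzag on the points $2n,1,2$. Therefore
\[
2(y-2t)-2t\leq1-y,\qquad\text{that is,}\qquad y\leq\tfrac13+2t.
\]
Since $t\to1/R(2)\leq1/16$, we have $y\leq1/2$ for large $n$.
\end{proof}

We can now prove the second main result.

\begin{theorem}\label{thm:fixed}
For $\mu_n\leq k\leq n$, and also for $3n/4\leq k\leq n$, there is an approximation scheme for $M_n^{(k)}$ and a sampler for the uniform measure on meandric systems of order $n$ with exactly $k$ loops. The polynomials bounding their running times do not depend on $k$.
\end{theorem}

\begin{proof}
Bounded values of $n$ are treated by exhaustive enumeration. By Lemma \ref{lem:mean}, we may then assume that $n$ is large and $k\geq\mu_n$.

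Consider the fewer than $n^2$ multiples of $1/n$ in $[2,n]$. Rounding $q$ down to such a multiple changes every probability by a factor at most $(1+1/(2n))^n\leq2$. By Proposition \ref{prop:hit}, one of these multiples satisfies $\PP_{n,q}(\#=k)\geq n^{-C}$.

For each multiple, use the sampler of Theorem \ref{thm:weighted} to estimate $\PP_{n,q}(\#=k)$ with additive error $\varepsilon n^{-C}/10$. By Hoeffding's inequality, polynomially many samples make all the estimates correct with probability at least $9/10$. Select the value $q$ with the largest estimate. Its true probability is at least $n^{-C}/2$, and we know it with relative error $\varepsilon/5$. Now
\[
M_n^{(k)}=q^{-k}\,m_n(q)\,\PP_{n,q}(\#=k),
\]
and Theorem \ref{thm:weighted} approximates $m_n(q)$. This gives the approximation scheme.

For the sampler, select $q$ in the same way, with $\varepsilon=1/2$ and failure probability $\delta/3$. Draw from $\PP_{n,q}$ until a system with $k$ loops appears. Conditioned on $\#=k$, this measure is uniform. Except with probability $\delta/3$, at most $O(n^C\log(3/\delta))$ draws are needed. We make them accurately enough that their total error is at most $\delta/3$.
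\end{proof}

\begin{remark}\label{rem:limit}
Our method requires the matrices $(q^{\#(\pi,\sigma)})_{\pi,\sigma}$ to be positive semidefinite. For $q>0$, this holds at all orders exactly when $q\in\J$ \cite{Jon}; see also \cite{DGG2}. For $0<q<1$ it already fails at order $2$, where the determinant is $q^4-q^2$. Connected meanders correspond to the limit $q\to0$, and we leave open whether they can be approximately counted or sampled in polynomial time.
\end{remark}

\end{document}
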